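\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\HH}{\mathbb{H}_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}
\title[NLS with potential: a short proof]{A short proof of the dichotomy below excited solitons for the non-radial NLS with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

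\begin{abstract}
We give a short proof of a theorem of Masaki, Murphy, and Segata on the $3d$ cubic nonlinear Schr\"odinger equation with a potential that has one bound state: a solution of small mass and of energy below the excited solitons either scatters to the ground states or has $H^1$-norm tending to infinity. The proof follows one solution and its weak limits. It uses no induction on energy, no profile decomposition, and no linearized flow. It also shows that the second alternative is blowup in finite time, and that the defocusing result holds unconditionally.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial-value problem
\begin{equation}\label{nls}
i\partial_t u+Hu=\sigma|u|^2u,\qquad u(0)=u_0\in H^1(\R^3),
\end{equation}
where $H=-\Delta+V$ and $\sigma=1$ (focusing) or $\sigma=-1$ (defocusing). The real potential $V$ decays, and $H$ has exactly one bound state. A family of small solitons, the ground states, bifurcates from this bound state. The focusing equation also has excited solitons, which at small mass are narrow and carry a large energy.

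For $V=0$, scattering is due to Ginibre and Velo \cite{GV} in the defocusing case, and to Duyckaerts, Holmer, and Roudenko \cite{DHR} below the soliton in the focusing case. The remaining focusing solutions below the soliton were shown to be unbounded in $H^1$ in \cite{HR,AN}, and Yang \cite{Yang} recently proved that they blow up in finite time (see also \cite{LY}). In the presence of a bound state, Gustafson, Nakanishi, and Tsai \cite{GNT} proved that solutions which are small in $H^1$ scatter to the ground states.

Nakanishi \cite{N} classified the radial solutions of \eqref{nls} with small mass and energy below the excited solitons. Masaki, Murphy, and Segata \cite{MMS} then removed the symmetry assumption. Both papers argue by induction on energy, with linear and nonlinear profile decompositions adapted to the linearization around a time-dependent ground state. Our purpose is to prove the theorem of \cite{MMS} without these tools.

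The statement involves the functionals
\[
\M(\varphi)=\tfrac12\|\varphi\|_{L^2}^2,\qquad \HH(\varphi)=\tfrac12\|\nabla\varphi\|_{L^2}^2,\qquad \G(\varphi)=\tfrac{\sigma}4\|\varphi\|_{L^4}^4,
\]
and
\[
\E_V=\HH-\G+\tfrac12\int V|\varphi|^2\,dx,\qquad \K_V=2\HH-3\G-\tfrac12\int (x\cdot\nabla V)|\varphi|^2\,dx .
\]
The mass $\M$ and the energy $\E_V$ are conserved. The virial functional $\K_V$ is called $\K_{V,2}$ in \cite{MMS}. We write $\E_0,\K_0$ when $V=0$.

A \emph{soliton} is a solution $\varphi\in H^1$ of $(H+\omega)\varphi=\sigma|\varphi|^2\varphi$ with $\omega\in\R$. Let $\mathscr{E}_0(\mu)$ be the infimum of the energies of solitons of mass $\mu$, and let $\mathscr{E}_1(\mu)$ be the infimum of those among these energies that exceed $\mathscr{E}_0(\mu)$. The ground states of small mass form a family $\Phi[z]$, with $z$ in a disk $D\subset\C$ (Lemma~\ref{L:Phi}). A global solution \emph{scatters to the ground states} if there are $z\in C^1(\R;D)$ and $u_\pm\in H^1$ such that, as $t\to\pm\infty$,
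\begin{equation}\label{scatter}
\|u(t)-\Phi[z(t)]-e^{-it\Delta}u_\pm\|_{H^1}\to0\qtq{and}|z(t)|\text{ converges}.
\end{equation}

\begin{theorem}\label{T}
Let $V$ satisfy the assumptions of Section~\ref{S:V}. There is $\mu_0>0$ with the following property. Let $u_0\in H^1(\R^3)$ with $\M(u_0)\le\mu_0$, and let $u$ be the solution of \eqref{nls} on its maximal interval $(T_-,T_+)$.
\begin{itemize}
\item[(i)] Let $\sigma=1$ and $\E_V(u_0)<\mathscr{E}_1(\M(u_0))$. If
\begin{equation}\label{bup}
\K_V(u_0)<0\qtq{and}\|\nabla u_0\|_{L^2}>1,
\end{equation}
then $T_\pm$ are finite and $\lim_{t\to T_\pm}\|u(t)\|_{H^1}=\infty$. If \eqref{bup} fails, then $u$ is global and scatters to the ground states.
\item[(ii)] Let $\sigma=-1$. Then $u$ is global and scatters to the ground states.
\end{itemize}
\end{theorem}

This contains \cite[Theorem~1.1]{MMS} and adds two things. First, part (ii) is stated there under a conjecture on defocusing solitons, which we do not need. Second, $T_\pm$ are finite, as in the radial case. This is how we obtain the full limit in (i); the grow-up argument in the arXiv version of \cite{MMS} gives it along a sequence of times. On the other hand, we do not recover the uniform space-time bounds that are a by-product of induction on energy.

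The proof of scattering rests on two observations. The first is that a solution of small mass scatters as soon as $\|u(t)\|_{L^4}\le1$ for all large $t$, however large its energy. Indeed, its $L^3$-norm is then small, and the endpoint Strichartz estimate closes as a linear inequality.

The second is that a weak limit $w$ of the translates $u(t_n+t,x_n+x)$, with $t_n\to\infty$, has \emph{no incoming radiation}: $e^{it\Delta}w(t)\wto0$ as $t\to-\infty$. We use this twice. If $|x_n|\to\infty$, then $w$ solves the equation without potential and scatters backward by \cite{DHR,GV}, so it vanishes. Thus the orbit of $u$ is precompact in $L^4$, and the virial identity provides times $s_n\to\infty$ at which $\|u(s_n)\|_{L^4}<1$. Suppose the norm later returns to $1$, at first times $t_n$. The limit $w$ along $t_n$ scatters backward by the first observation, and it carries no radiation. It must then be small, which contradicts $\|w(0)\|_{L^4}=1$.

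Several ingredients come from earlier work. The absence of incoming radiation is the property that Tao \cite{Tao1,Tao2} established for the weakly bound part of a solution. Pairing a virial estimate with a scattering criterion is the strategy of Dodson and Murphy \cite{DM}. The proof of our criterion is the endpoint Strichartz argument of \cite{GNT}, written in the coordinates of Pillet and Wayne \cite{PW}. The variational problem of Section~\ref{S:solitons} is that of \cite{N} with a different functional. We owe to \cite{MMS} the observation that the excited energy lies strictly below the threshold for $V=0$, so that \cite{DHR} applies far from the origin. No result of \cite{N} or \cite{MMS} is used in the proof.

For blowup we adapt the method of Yang \cite{Yang}. The planar mass densities, the concave majorant, the associated maximal function with its derivative bound, and the logarithmic averaging are all taken from there. We make two changes. Our virial weight is a supergradient of a bounded concave functional, so that a maximum principle replaces differentiation of the weight in time. We also arrange that the weight is the classical one near the origin, which is needed to handle $V$.

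The sections are arranged as follows:
\begin{itemize}
\item Section~\ref{S:solitons} constructs an excited soliton by minimization.
\item Section~\ref{S:dynamics} deduces Theorem~\ref{T} from three propositions.
\item Sections~\ref{S:criterion} and \ref{S:limits} prove the two propositions used for scattering.
\item Section~\ref{S:weight} proves the proposition used for blowup.
\end{itemize}

\subsection{Notation and preliminaries}
We write $\|\cdot\|_r$ for the $L^r$-norm, $H^k_r$ for the Sobolev spaces based on $L^r$, and $(f,g)=\int\bar fg$. Constants depend only on $V$ unless otherwise indicated, and $\mu_0$ is small in terms of them. We fix an even $\chi\in C_c^\infty(\R;[0,1])$ with $\chi=1$ on $[-1,1]$.

Let $\sigma=1$, and let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$. It satisfies $3\G(Q)=2\HH(Q)$. Put
\[
\Theta=\M(Q)\E_0(Q)=\tfrac13\M(Q)\HH(Q),\qquad \gamma(\varphi)=\frac{\M(\varphi)\HH(\varphi)}{3\Theta}.
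\]
The sharp Gagliardo--Nirenberg inequality \cite{W} reads $3\G\le2\gamma^{1/2}\HH$. As $2\gamma^{1/2}\le1+\gamma$, it implies
\begin{equation}\label{GN}
\K_0\ge(1-\gamma)\HH\qtq{and}3\E_0\ge(2-\gamma)\HH.
\end{equation}
The only nonlinear scattering result that we quote concerns the equation without potential. It is also an input in \cite{MMS}.

\begin{theorem}[\cite{GV,DHR}]\label{T:free}
Let $V=0$ and $\psi\in H^1$. If $\sigma=1$, assume that $\M(\psi)\E_0(\psi)<\Theta$ and $\gamma(\psi)<1$. Then the solution $w$ with $w(0)=\psi$ is global, and $e^{it\Delta}w(t)$ converges in $H^1$ as $t\to\pm\infty$.
\end{theorem}

\subsection{Assumptions on the external potential}\label{S:V}
We keep the hypotheses of \cite{MMS}. Here $L_0^\infty$ consists of bounded functions vanishing at infinity.
\begin{itemize}
\item[(A1)] $V(x)\to0$ as $|x|\to\infty$.
\item[(A2)] $V$, $x\cdot\nabla V$, and $|x|^2|\nabla^2V|$ belong to $L^2+L_0^\infty$.
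\item[(A3)] $H$ has a single negative eigenvalue $e_0$, and it is simple.
\item[(A4)] For some $p>8$, the wave operator $W=\lim_{t\to\infty}e^{itH}e^{it\Delta}$ and its adjoint are bounded on $H^1_p$ and $H^2_p$.
\item[(A5)] $V\in H^1_{3/2}$.
\item[(A6)] $V$ and $x\cdot\nabla V$ are bounded and continuous at $0$, and $V(0)=\min V<0$.
\end{itemize}
Let $\phi_0$ be a real eigenfunction for $e_0$ with $\|\phi_0\|_2=1$, and let $P_c$ be the orthogonal projection onto $\phi_0^\perp$. As in \cite{N,MMS}, (A3) and (A4) are understood to include that $H$ has no further bound states, so that $WW^*=P_c$.

By (A2) and (A6), the potential terms in $\E_V$ and $\K_V$ are $O(\M(\varphi))$ and weakly continuous on $H^1$. Integrating $\nabla^2V$ along rays from infinity, which (A5) permits, gives
\[
|x||\nabla V(x)|\le\int_1^\infty|sx|^2|\nabla^2V(sx)|\,\frac{ds}{s^2}.
\]
So the $L^2+L^\infty$ norm of $|x||\nabla V|$ on $\{|x|>R\}$ tends to zero, and
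\begin{equation}\label{tail}
\int_{|x|>R}|x||\nabla V||\varphi|^2\,dx\le\delta(R)\|\varphi\|_{H^1}^2,\qtq{where}\lim_{R\to\infty}\delta(R)=0.
\end{equation}

Equation \eqref{nls} is locally well-posed in $H^1$, and $\|u(t)\|_{H^1}\to\infty$ at a finite endpoint of the maximal interval \cite{Caz}. By (A5) and (A6), the map
\begin{equation}\label{F}
F(u)=\sigma|u|^2u-Vu
\end{equation}
sends bounded sets of $H^1$ to bounded sets of $L^1\cap H^1_{6/5}$. The Strichartz estimates for $e^{it\Delta}$ \cite{KT} therefore place every $L_t^\infty H^1$ solution in $C_tH^1\cap L^2_{t,\mathrm{loc}}H^1_6$.

\section{Ground states and excited states}\label{S:solitons}

The ground states are given by a standard bifurcation argument.

\begin{lemma}[{\cite[Lemma~2.1]{GNT}}]\label{L:Phi}
There are a closed disk $D\subset\C$ centered at $0$, a $C^1$ map $\Phi:D\to H^2\cap H^1_{6/5}$, and a function $\Omega:D\to\R$ such that
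\[
(H+\Omega[z])\Phi[z]=\sigma|\Phi[z]|^2\Phi[z],\qquad(\phi_0,\Phi[z])=z,\qquad\Phi[e^{i\theta}z]=e^{i\theta}\Phi[z].
\]
The real-linear derivative $\Phi'$ satisfies $\Phi'[0]\zeta=\zeta\phi_0$.
\end{lemma}

It follows that $\|\Phi[z]\|_{H^2}\lesssim|z|$ and $\Phi'[z](iz)=i\Phi[z]$. After shrinking $D$, the mass $\M(\Phi[z])$ is a strictly increasing function of $|z|$.

For the rest of this section, $\sigma=1$ and $0<\mu\le\mu_0$. We use the quadratic functional
\[
\J(\varphi)=\E_V(\varphi)-\tfrac13\K_V(\varphi)=\tfrac13\HH(\varphi)+\tfrac16\int(3V+x\cdot\nabla V)|\varphi|^2\,dx,
\]
and set
\[
\mathcal{A}_\mu=\{\varphi\in H^1:\ \M(\varphi)\le\mu,\ \K_V(\varphi)\le0,\ \|\nabla\varphi\|_2\ge1\},\qquad m=m(\mu)=\inf_{\mathcal{A}_\mu}\J.
\]

\begin{proposition}[Excited states]\label{P:excited}
We have $\Theta/3\le\mu m<\Theta$, and $m$ is attained by a soliton of mass $\mu$ and energy $m$. Consequently $\mathscr{E}_1(\mu)\le m$.
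\end{proposition}

\begin{proof}
Write $\varphi^\lambda(x)=\lambda^{3/2}\varphi(\lambda x)$.

\medskip\noindent\underline{\bf Step 1}. \emph{Bounds on $m$.} On $\mathcal{A}_\mu$, \eqref{GN} gives $(1-\gamma)\HH\le C\mu$, so $\gamma\ge\frac12$. Thus
\begin{equation}\label{large}
\HH\ge\tfrac{3\Theta}{2\mu}\qtq{and}\J\ge\tfrac{\Theta}{3\mu}\qtq{on}\mathcal{A}_\mu.
\end{equation}
For the upper bound, let $q(x)=\ell^{-1}Q(x/\ell)$ with $\ell=\mu/\M(Q)$, so that $\M(q)=\mu$. As $\mu\to0$, uniformly for $\lambda\in[\frac12,2]$,
\[
\K_V(q^\lambda)=\tfrac{6\Theta}{\mu}(\lambda^2-\lambda^3)+O(\mu),\qquad\E_V(q^\lambda)=\tfrac{\Theta}{\mu}(3\lambda^2-2\lambda^3)+(V(0)+o(1))\mu.
\]
Choose $\lambda\in[\frac12,2]$ with $\K_V(q^\lambda)=0$. Then $q^\lambda\in\mathcal{A}_\mu$. Since $3\lambda^2-2\lambda^3\le1$ and $V(0)<0$, we get $m\le\E_V(q^\lambda)<\Theta/\mu$.

We record a consequence, valid for any fixed constant $C$ once $\mu_0$ is small:
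\begin{equation}\label{split}
(\mu-\nu)(m+C\nu)\le\mu m-\tfrac12\nu m<\Theta-\tfrac12\nu m\qtq{for}0\le\nu\le\mu.
\end{equation}

\medskip\noindent\underline{\bf Step 2}. \emph{Existence of a minimizer.} A minimizing sequence $\varphi_n$ is bounded in $H^1$. Passing to a subsequence, let $\varphi_n\wto\varphi$ and $r_n=\varphi_n-\varphi$, with $\HH(r_n)\to h$ and $\gamma(r_n)\to\gamma_*$. Put $\nu=\M(\varphi)$. Then
\[
m=\J(\varphi)+\tfrac13h,\qquad\J(\varphi)\ge-C\nu,\qquad\limsup\M(r_n)\le\mu-\nu.
\]
Hence $\Theta\gamma_*\le(\mu-\nu)(m+C\nu)$, and \eqref{split} gives $1-\gamma_*>\nu m/(2\Theta)$. By the Brezis--Lieb lemma \cite{BL}, $\K_V(\varphi_n)=\K_V(\varphi)+\K_0(r_n)+o(1)$. With \eqref{GN}, this yields
\[
\K_V(\varphi)\le-(1-\gamma_*)h\le0.
\]
Suppose that $\|\nabla\varphi\|_2<1$. Then $\K_V(\varphi)\ge-C\nu$ by \eqref{GN}, while $\J(\varphi)\le1$ forces $h\ge m$. Thus $C\nu>\nu m^2/(2\Theta)$, which is impossible because $m$ is large. So $\varphi\in\mathcal{A}_\mu$ and $\J(\varphi)=m$.

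\medskip\noindent\underline{\bf Step 3}. \emph{The minimizer is a soliton.} By \eqref{large}, the constraint $\|\nabla\varphi\|_2\ge1$ is not active. If $\K_V(\varphi)<0$, then $c\varphi\in\mathcal{A}_\mu$ for $c$ slightly below $1$, and $\J(c\varphi)=c^2m<m$. Hence $\K_V(\varphi)=0$. In particular, $\E_V(\varphi)=m$ and $3\G(\varphi)=2\HH(\varphi)+O(\mu)$.

Let $g\in H^1$. Since $(x\cdot\nabla)^2V\in L^2+L^\infty$, the functionals $\E_V$ and $\K_V$ of $(\varphi+sg)^\lambda$ are $C^1$ in $(\lambda,s)$. At $(1,0)$ we have $\partial_\lambda\E_V=\K_V(\varphi)=0$ and
\[
\partial_\lambda\K_V=4\HH(\varphi)-9\G(\varphi)+O(\mu+\|\varphi\|_4^2)=-2\HH(\varphi)+O(\HH(\varphi)^{1/2})<0.
\]
So there is a $C^1$ function $\lambda(s)$ with $\lambda(0)=1$ and $\K_V((\varphi+sg)^{\lambda(s)})=0$. If $\M(\varphi+sg)\le\mu$ for small $s\ge0$, these functions lie in $\mathcal{A}_\mu$ and so have energy at least $m$. Differentiating at $s=0$, we find
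\begin{equation}\label{EL}
\langle\E_V'(\varphi),g\rangle\ge0.
\end{equation}
This fails for $g=\varphi$, since $\langle\E_V'(\varphi),\varphi\rangle=-\frac23\HH(\varphi)+O(\mu)$. Therefore $\M(\varphi)=\mu$. Moreover, \eqref{EL} holds whenever $\Re(\varphi,g)<0$, so $\E_V'(\varphi)$ is a real multiple of $\varphi$. That is, $\varphi$ is a soliton.

Finally, Lemma~\ref{L:Phi} provides a soliton of mass $\mu$ and energy $O(\mu)$. Thus $\mathscr{E}_0(\mu)<m$, and so $\mathscr{E}_1(\mu)\le m$.
\end{proof}

\section{Global dynamics}\label{S:dynamics}

We now prove Theorem~\ref{T}, postponing the proofs of Propositions~\ref{P:criterion}, \ref{P:limit}, and \ref{P:weight}. We may assume that $\mu=\M(u_0)>0$. We say that $u$ is \emph{in the scattering case} if it is as in Theorem~\ref{T}(ii), or as in Theorem~\ref{T}(i) with \eqref{bup} false. All hypotheses are invariant under $u(t)\mapsto\bar u(-t)$.

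\begin{proposition}[Global existence]\label{P:gwp}
In the scattering case, $u$ is global and bounded in $H^1$, and if $\sigma=1$ then $\sup_t\J(u(t))<m$. If instead $u$ is as in Theorem~\ref{T}(i) and \eqref{bup} holds, there is $\kappa=\kappa(u_0)>0$ such that
\begin{equation}\label{negative}
\K_V(u(t))\le-\kappa\|u(t)\|_{H^1}^2\qtq{and}\|\nabla u(t)\|_2>1\qtq{for}T_-<t<T_+.
\end{equation}
\end{proposition}

\begin{proof}
For $\sigma=-1$ we have $\HH(u(t))\le\E_V(u_0)+C\mu$. Let $\sigma=1$ and $E=\max\{\E_V(u_0),1\}$, so that $E<m$ by Proposition~\ref{P:excited}. If $u(t)$ satisfies the conditions \eqref{bup}, then $u(t)\in\mathcal{A}_\mu$ and $\J(u(t))\ge m$. If not, then $\K_V(u(t))\ge0$ or $\|\nabla u(t)\|_2\le1$, and in either case $\J(u(t))\le E$. By continuity, the same alternative holds at all times. The second one bounds the $H^1$-norm. In the first,
\[
\K_V(u(t))=3\bigl[\E_V(u_0)-\J(u(t))\bigr]\le-3\bigl(1-\tfrac{E}{m}\bigr)\J(u(t)),
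\]
and $\J(u(t))\gtrsim\|u(t)\|_{H^1}^2$.
\end{proof}

Call a solution $v$ \emph{small} if $\M(v)\le\mu_0$ and $\|\nabla v(t)\|_2\le1$ at some time. On the set $\{\M\le\mu_0,\ \|\nabla\varphi\|_2\le2\}$, the Gagliardo--Nirenberg inequality gives $\|\varphi\|_4\le\frac12$ and $|\E_V-\HH|\le\frac12$. By conservation of energy, a small solution never leaves this set. Hence
\begin{equation}\label{small}
v\text{ small}\quad\Longrightarrow\quad\|v(t)\|_4\le\tfrac12\text{ for all }t.
\end{equation}

We also need the virial identity. Let $a\in C^2(\R)$ with $a'$ bounded and $a''\in H^1(\R)$, and set
\[
P_a(t)=-2\sum_{k=1}^3\int a'(x_k)\Im(\bar u\,\partial_ku)\,dx.
\]
If $a$ is bounded, then $P_a$ is the time derivative of $\sum_k\int a(x_k)|u|^2\,dx$. The function $P_a$ is $C^1$, and
\begin{equation}\label{virial}
P_a'=\sum_{k=1}^3\int\Bigl[a''(x_k)\bigl(4|\partial_ku|^2-\sigma|u|^4\bigr)+a'''(x_k)\,\partial_k|u|^2-2a'(x_k)\,\partial_kV\,|u|^2\Bigr]dx.
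\end{equation}
This is the usual identity when $a$ is smooth. The general case follows by mollifying $a$, because the integral of $\partial_k|u|^2$ over the plane $\{x_k=s\}$ is a continuous function of $t$ with values in $L^2(ds)$.

For $a=s^2/2$, the right side of \eqref{virial} would be $4\K_V(u)$. Our weights will satisfy $|a''|\le1$, and $a'(s)=s$ for $|s|\le R$. Then $|a'(x_k)-x_k|\le2|x|\mathbf{1}_{\{|x|>R\}}$, so by \eqref{tail},
\begin{equation}\label{Vterm}
\sum_{k=1}^3\int a'(x_k)\,\partial_kV\,|u|^2\,dx=\int(x\cdot\nabla V)|u|^2\,dx+O\bigl(\delta(R)\|u\|_{H^1}^2\bigr).
\end{equation}

Scattering is a consequence of the next two propositions.

\begin{proposition}[Scattering criterion]\label{P:criterion}
Let $v$ be a global solution with $\M(v)\le\mu_0$, and let $z(t)=(\phi_0,v(t))$. Then $z\in C^1(\R;D)$. If $\|v(t)\|_4\le1$ for all sufficiently large $t$, then $v$ satisfies \eqref{scatter} as $t\to\infty$ with this $z$. The same holds backward in time.
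\end{proposition}

\begin{proposition}[Limits of time translates]\label{P:limit}
Let $u$ be in the scattering case, and let $t_n\to\infty$. Along a subsequence, there is a global solution $w$ of the equation in \eqref{nls} such that
\[
u(t_n+\tau_n)\to w(\tau)\quad\text{weakly in $H^1$ and strongly in $L^4$, whenever }\tau_n\to\tau\in\R.
\]
Moreover, $e^{it\Delta}w(t)\wto0$ in $H^1$ as $t\to-\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T} in the scattering case]
By Proposition~\ref{P:criterion} and time reversal, it suffices to show that $\|u(t)\|_4\le1$ for all large $t$.

\medskip\noindent\underline{\bf Step 1}. \emph{A small limit point.} Take $a_n$ with $a_n''(s)=\chi(s/n)$ and $a_n'(0)=0$. Each $P_{a_n}$ is bounded in time, so there is $s_n\ge n$ with $P_{a_n}'(s_n)\le1/n$. By Proposition~\ref{P:limit}, we may assume that $u(s_n)\to\varphi$ weakly in $H^1$ and strongly in $L^4$.

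Let $n\to\infty$ in \eqref{virial} at time $s_n$. The gradient term is lower semicontinuous, since $a_n''\ge0$. The quartic term converges, and the term with $a_n'''$ is $O(1/n)$. The potential term converges by \eqref{Vterm}. We obtain $\K_V(\varphi)\le0$.

If $\sigma=-1$, this gives $\HH(\varphi)\le C\mu$. If $\sigma=1$, then $\M(\varphi)\le\mu$ and $\J(\varphi)\le\liminf\J(u(s_n))<m$, so $\varphi\notin\mathcal{A}_\mu$. In both cases $\|\nabla\varphi\|_2<1$. In particular, $\|u(s_n)\|_4<1$ for large $n$, by \eqref{small}.

\medskip\noindent\underline{\bf Step 2}. \emph{No return.} Suppose that $\|u(t)\|_4>1$ at arbitrarily large times. Let $t_n$ be the first time after $s_n$ at which $\|u(t_n)\|_4=1$, and let $w$ be a limit along $t_n$ as in Proposition~\ref{P:limit}. Then $\M(w)\le\mu_0$ and $\|w(0)\|_4=1$. By \eqref{small}, we reach a contradiction once we show that $w$ is small.

If $t_n-s_n\to\tau<\infty$ along a subsequence, then $w(-\tau)=\varphi$, and $w$ is small. Otherwise $\|w(t)\|_4\le1$ for all $t\le0$. Proposition~\ref{P:criterion} then gives
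\[
w(t)=\Phi[z(t)]+e^{-it\Delta}w_-+o_{H^1}(1)\qtq{as}t\to-\infty,\qquad|z(t)|\le\sqrt{2\mu_0}.
\]
Apply $e^{it\Delta}$. The left side tends weakly to zero by Proposition~\ref{P:limit}. So does $e^{it\Delta}\Phi[z(t)]$, because $\Phi(D)$ is compact in $H^1$. Hence $w_-=0$. It follows that $\|\nabla w(t)\|_2\le C\mu_0^{1/2}+o(1)$, and again $w$ is small.
\end{proof}

For blowup we need a bounded substitute for the variance. Let $\mathcal{D}$ be the set of functions $\rho\ge0$ on $\R$ with $\sqrt\rho\in H^1(\R)$.

\begin{proposition}[An adapted virial weight]\label{P:weight}
For each $\eps\in(0,1)$ there is a functional $\mathcal{V}:\mathcal{D}\to\R$ with the following property. Every $\rho\in\mathcal{D}$ has a compactly supported weight $a\in H^3(\R)$, which is even if $\rho$ is even, such that
\begin{itemize}
\item[(a)] $\mathcal{V}(\tilde\rho)\le\mathcal{V}(\rho)+\int a\,(\tilde\rho-\rho)$ for all $\tilde\rho\in\mathcal{D}$, and $\|a\|_\infty\le C_\eps\|\rho\|_1^2$;
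\item[(b)] $|a''|\le1$, and $a''=1$ on $\{\rho\ge\eps\}$;
\item[(c)] $\|\sqrt\rho\,a'''\|_2\le C\eps\|(\sqrt\rho)'\|_2$, with $C$ an absolute constant.
\end{itemize}
\end{proposition}

By (a), $\mathcal{V}$ is Lipschitz in the $L^1$-norm, and hence bounded, on $L^1$-bounded sets.

\begin{proof}[Proof of Theorem~\ref{T}(i) under \eqref{bup}]
It suffices to exclude $T_+=\infty$. Let $\eps$ be small and $R\ge1$ large, to be chosen in terms of $\kappa$ from \eqref{negative}. Let $\rho_k(t,s)$ be the integral of $|u(t)|^2$ over the plane $\{x_k=s\}$, and put
\[
\rho(t,s)=\chi(s/R)^2+\sum_{k=1}^3\bigl[\rho_k(t,s)+\rho_k(t,-s)\bigr].
\]
The function $\sqrt\rho$ is the norm of an $H^1$ function of $s$ with values in $\R\times L^2(\R^2)^6$. Hence $\rho(t)\in\mathcal{D}$, and
\[
\|\partial_s\sqrt\rho\|_2^2\le CR^{-1}+2\|\nabla u\|_2^2\lesssim\|\nabla u\|_2^2.
\]
Also, $t\mapsto\rho(t)$ is continuous in $L^1$ with constant norm. So $\mathcal{V}(\rho(t))$ is bounded and continuous.

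If $T_+=\infty$, then for large $T$ the function $\mathcal{V}(\rho(t))+\frac\kappa2(t-T)^2$ attains its minimum over $[0,2T]$ at an interior point $t_0$. Let $a$ be the weight of $\rho(t_0)$. It is even, so
\[
\int a\,\rho(t)\,ds=\text{constant}+2y(t),\qquad y(t):=\sum_{k=1}^3\int a(x_k)|u(t,x)|^2\,dx.
\]
By (a), the $C^2$ function $2y(t)+\frac\kappa2(t-T)^2$ also has a minimum at $t_0$. Therefore
\begin{equation}\label{maxpr}
P_a'(t_0)=y''(t_0)\ge-\tfrac\kappa2.
\end{equation}

We now compare \eqref{virial} at time $t_0$ with $4\K_V(u(t_0))$. By (b), the function $1-a''$ takes values in $[0,2]$ and vanishes where $\rho_k\ge\eps$. The inequality $\|f\|_4^4\lesssim\|f\|_2^2\|\nabla f\|_2^2$ on each plane $\{x_k=s\}$ thus gives
\[
\int(a''(x_k)-1)\bigl(4|\partial_ku|^2-|u|^4\bigr)dx\le2\int_{\{\rho_k(x_k)<\eps\}}|u|^4\,dx\lesssim\eps\|\nabla u\|_2^2.
\]
By Cauchy--Schwarz and (c),
\[
\Bigl|\int a'''(x_k)\,\partial_k|u|^2\,dx\Bigr|\le2\|\sqrt\rho\,a'''\|_2\|\nabla u\|_2\lesssim\eps\|\nabla u\|_2^2.
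\]
Finally, $a$ is even and $\rho\ge1$ on $[-R,R]$. So $a'(s)=s$ there, and \eqref{Vterm} applies. Together with \eqref{negative}, these estimates give
\[
P_a'(t_0)\le\bigl(-4\kappa+C\eps+C\delta(R)\bigr)\|u(t_0)\|_{H^1}^2.
\]
Choose $\eps$ and $R$ with $C\eps+C\delta(R)\le3\kappa$. Then $P_a'(t_0)\le-\kappa$, contradicting \eqref{maxpr}.
\end{proof}

\section{Strichartz estimates and the scattering criterion}\label{S:criterion}

We need one linear estimate. If $i\partial_t\eta+H\eta=f$ on an interval $I\ni T$, then
\begin{equation}\label{Strichartz}
\|P_c\eta\|_{L^2(I;H^1_6)}\lesssim\|\eta(T)\|_{H^1}+\|f\|_{L^2(I;H^1_{6/5})}.
\end{equation}
This is the standard consequence of (A4), and we recall the reason. For large $c$, the map $H+c:H^2_r\to L^r$ is an isomorphism, and $(H+c)W=W(c-\Delta)$. So boundedness of $W$ and $W^*$ on $H^2_r$ is equivalent to their boundedness on $L^r$. By (A4), duality, and interpolation, they are bounded on $H^1_r$ for $p'\le r\le p$. Since $e^{itH}P_c=We^{-it\Delta}W^*$, \eqref{Strichartz} follows from the endpoint estimate of \cite{KT}.

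\begin{proof}[Proof of Proposition~\ref{P:criterion}]
We have $|z|\le\sqrt{2\mu_0}$, so $z(t)\in D$. Write $\Phi=\Phi[z(t)]$, $\Omega=\Omega[z(t)]$, and
\[
\eta=v-\Phi,\qquad N=\sigma\bigl(|v|^2v-|\Phi|^2\Phi\bigr).
\]
Then $\eta=P_c\eta$, because $(\phi_0,\Phi)=z$. Pairing the equation for $v$ with $\phi_0$ gives $i\dot z+e_0z=\sigma(\phi_0,|v|^2v)$, so $z$ is $C^1$. Subtracting the same pairing for $\Phi$, and using $\Phi'[z](iz)=i\Phi$, we obtain
\[
\dot z+i\Omega z=-i(\phi_0,N),\qquad i\partial_t\eta+H\eta=f:=N-i\Phi'[z](\dot z+i\Omega z).
\]

Suppose that $\|v(t)\|_4\le1$ for $t\ge T$. Then $\|v\|_3\le\|v\|_2^{1/3}\|v\|_4^{2/3}\lesssim\mu_0^{1/6}$. Each term of $N$ is a product of three factors among $\Phi,\eta$ and their conjugates, at least one of which is $\eta$ or $\bar\eta$. By H\"older's inequality with $\frac56=\frac13+\frac13+\frac16$,
\[
\|f\|_{H^1_{6/5}}\lesssim\|N\|_{H^1_{6/5}}\lesssim\bigl(\|\eta\|_3+\|\Phi\|_{H^1_3}\bigr)^2\|\eta\|_{H^1_6}\lesssim\mu_0^{1/3}\|\eta\|_{H^1_6}.
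\]
Insert this into \eqref{Strichartz} on $[T,T']$, where the left side is finite. Absorbing the last term and letting $T'\to\infty$, we get $\eta\in L^2([T,\infty);H^1_6)$.

By (A5), $i\partial_t\eta-\Delta\eta=f-V\eta$ now lies in $L^2([T,\infty);H^1_{6/5})$. The Strichartz estimates for $e^{it\Delta}$ show that $e^{it\Delta}\eta(t)$ converges in $H^1$ to some $v_+$. In particular, $\eta(t)\wto0$. Since $\Phi(D)$ is compact in $L^2$, it follows that
\[
\M(v)=\M(\Phi[z(t)])+\M(v_+)+o(1).
\]
Thus $\M(\Phi[z(t)])$ converges, and hence so does $|z(t)|$. The argument for $t\to-\infty$ is identical.
\end{proof}

\section{Proof of Proposition~\ref{P:limit}}\label{S:limits}

\begin{lemma}[No incoming radiation]\label{L:limit}
Let $u$ be a global solution that is bounded in $H^1$. Let $t_n\to\infty$, and suppose that $x_n\equiv0$ or $|x_n|\to\infty$. Along a subsequence,
\[
u(t_n+\tau_n,\cdot+x_n)\wto w(\tau)\quad\text{in $H^1$ whenever }\tau_n\to\tau\in\R.
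\]
Here $w$ is a global solution, with potential $V$ if $x_n\equiv0$ and with potential $0$ if $|x_n|\to\infty$. In both cases, $e^{it\Delta}w(t)\wto0$ in $H^1$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
The translates are bounded in $H^1$, and their time derivatives are bounded in $H^{-1}$. The Arzel\`a--Ascoli theorem gives the limit $w\in L_t^\infty H^1$. Rellich's theorem and (A1) allow us to pass to the limit in the equation.

Fix $t<0$. With $F$ as in \eqref{F}, Duhamel's formula gives
\[
e^{it\Delta}u(t_n+t)=e^{-it_n\Delta}u(0)-i\int_0^{t_n-|t|}e^{-i(t_n-s)\Delta}F(u(s))\,ds.
\]
The first term on the right tends to zero in $L^4$. Since $F(u)\in L_t^\infty L^1$, the dispersive estimate bounds the second in $L^\infty$ by $C_u\int_{|t|}^\infty s^{-3/2}\,ds$. Both facts survive translation by $x_n$. Taking weak limits, we find $\|e^{it\Delta}w(t)\|_\infty\le2C_u|t|^{-1/2}$. As $e^{it\Delta}w(t)$ is bounded in $H^1$, the last claim follows.
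\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:limit}]
In view of Lemma~\ref{L:limit} with $x_n\equiv0$, it remains to prove the following: if $t_n\to\infty$ and $u(t_n)\wto\varphi$ in $H^1$, then $u(t_n)\to\varphi$ in $L^4$.

Suppose not. Summing the Sobolev inequality over a grid of unit cubes $B$ gives
\[
\|f\|_4^4\lesssim\sup_B\|f\|_{L^4(B)}^2\|f\|_{H^1}^2.
\]
So along a subsequence there are $x_n$ with $(u(t_n)-\varphi)(\cdot+x_n)\wto\psi\ne0$. Necessarily $|x_n|\to\infty$. Thus $\psi=w(0)$, where $w$ is the solution without potential given by Lemma~\ref{L:limit}. If Theorem~\ref{T:free} applies to $\psi$, then $e^{it\Delta}w(t)$ converges strongly as $t\to-\infty$. The limit is zero by Lemma~\ref{L:limit}, so $\psi=0$ by conservation of mass, a contradiction.

It remains to check the hypotheses of Theorem~\ref{T:free} when $\sigma=1$. Put $r_n=u(t_n)-\psi(\cdot-x_n)$ and $\nu=\mu-\M(\psi)$, so that $\M(r_n)\to\nu$. The potentials $V$ and $x\cdot\nabla V$ multiplied by $\psi(\cdot-x_n)$ tend to zero in $L^2$. Hence weak convergence and the Brezis--Lieb lemma give
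\begin{align*}
m>\J(u(t_n))&=\tfrac13\HH(\psi)+\J(r_n)+o(1),\\
m>\E_V(u(t_n))&=\E_0(\psi)+\E_V(r_n)+o(1).
\end{align*}
We have $\J(r_n)\ge-C\M(r_n)$. Moreover,
\[
\Theta\gamma(r_n)\le\Theta\gamma(u(t_n))+o(1)\le\mu(m+C\mu)+o(1)\le2\Theta
\]
for large $n$, so \eqref{GN} yields $\E_V(r_n)\ge-C\M(r_n)$ as well. Therefore both $\frac13\HH(\psi)$ and $\E_0(\psi)$ are at most $m+C\nu$. Multiplying by $\M(\psi)=\mu-\nu$ and using \eqref{split}, we conclude that $\gamma(\psi)<1$ and $\M(\psi)\E_0(\psi)<\Theta$.
\end{proof}

\section{Proof of Proposition~\ref{P:weight}}\label{S:weight}

In this section $x\in\R$. Let $\rho=f^2$ with $0\le f\in H^1(\R)$. Following \cite{Yang}, define
\[
\rho^{(r)}(x)=\int_0^12(1-\theta)\rho(x+r\theta)\,d\theta,\qquad\rho^*=\sup_{r\ne0}\rho^{(r)}.
\]
Then $\rho\le\rho^*\le\|\rho\|_\infty$. Also $\rho^*(x)\to0$ as $|x|\to\infty$, since $\rho$ vanishes at infinity and $\rho^{(r)}\le2\|\rho\|_1/|r|$. Let $\mathcal{M}$ be the uncentered Hardy--Littlewood maximal operator. The following estimate is a pointwise form of \cite[Lemma~2.2]{Yang}.

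\begin{lemma}\label{L:max}
The function $\rho^*$ is locally absolutely continuous, and $|(\rho^*)'|\le5\sqrt{\rho^*}\,\mathcal{M}f'$ almost everywhere.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\partial_x\rho^{(r)}(x)=\frac2r\int_0^1\bigl[\rho(x+r\theta)-\rho(x)\bigr]d\theta.
\]
We have $|f(x+r\theta)-f(x)|\le|r|\,\mathcal{M}f'(x)$ and $\int_0^1\rho(x+r\theta)\,d\theta\le2\rho^{(2r)}(x)$. Factoring the difference of squares and using Cauchy--Schwarz, we get
\[
|\partial_x\rho^{(r)}|\le2(\sqrt2+1)\sqrt{\rho^*}\,\mathcal{M}f'.
\]
This bound lies in $L^2$ and does not depend on $r$. Integrate it between two points and take the supremum over $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:weight}]
\mbox{}

\noindent\underline{\bf Step 1}. \emph{A concave majorant.} For $\lambda>0$, take $U$ with $U''=\rho-\lambda$. It is bounded above. Let $\widehat U$ be its least concave majorant, and put $\Lambda_\lambda=\widehat U-U\ge0$. We have $\Lambda_\lambda(x)=0$ exactly when the tangent line to $U$ at $x$ lies above $U$. Since
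\[
U(x+r)-U(x)-rU'(x)=\tfrac12r^2\bigl(\rho^{(r)}(x)-\lambda\bigr),
\]
the set $S_\lambda=\{\Lambda_\lambda>0\}$ equals $\{\rho^*>\lambda\}$, which is open and bounded. On each component $I$ of $S_\lambda$, the function $\widehat U$ is affine and is tangent to $U$ at both endpoints. Thus $\Lambda_\lambda=\Lambda_\lambda'=0$ on $\partial I$. Summing over the components, we find
\begin{equation}\label{obstacle}
\Lambda_\lambda''=(\lambda-\rho)\mathbf{1}_{\{\rho^*>\lambda\}}
\end{equation}
as distributions. Also $\int_I(\lambda-\rho)=0$, so $|I|\le\|\rho\|_1/\lambda$.

\medskip\noindent\underline{\bf Step 2}. \emph{Dependence on $\rho$ and $\lambda$.} For an interval $I=(\alpha,\beta)$, let $G_Ih$ be the solution of $-g''=h$ on $I$ that vanishes on $\partial I$. Put $q_I=G_I1=\frac12(x-\alpha)(\beta-x)$, so that $\int_IG_Ih=\int_Iq_Ih$. Since $\widehat U$ is the supremum of the chords of $U$,
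\[
\Lambda_\lambda(x)=\sup_{I\ni x}G_I(\rho-\lambda)(x).
\]
For $x\in S_\lambda$, the supremum is attained by the component containing $x$. Define $q_\lambda=q_I$ on each component $I$ of $S_\lambda$, and $q_\lambda=0$ elsewhere. Then $0\le q_\lambda\le\|\rho\|_1^2/\lambda^2$.

Let $\tilde\Lambda$ be built from another density $\tilde\rho\in\mathcal{D}$, and let $\tilde\lambda>0$. On each component $I$ of $S_\lambda$,
\[
\tilde\Lambda_{\tilde\lambda}\ge G_I(\tilde\rho-\tilde\lambda)=\Lambda_\lambda+G_I(\tilde\rho-\rho)-(\tilde\lambda-\lambda)q_I,
\]
while $\tilde\Lambda_{\tilde\lambda}\ge0=\Lambda_\lambda$ off $S_\lambda$. Taking $\tilde\lambda=\lambda$ and integrating gives
\begin{equation}\label{subgrad}
\int\tilde\Lambda_\lambda\,dx\ge\int\Lambda_\lambda\,dx+\int q_\lambda(\tilde\rho-\rho)\,dx.
\end{equation}
Taking $\tilde\rho=\rho$ instead shows that $-q_\lambda(x)$ is a subgradient of the convex function $\lambda\mapsto\Lambda_\lambda(x)$. Hence $\partial_\lambda\Lambda_\lambda(x)=-q_\lambda(x)$ for almost every $\lambda$.

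\medskip\noindent\underline{\bf Step 3}. \emph{Averaging in $\lambda$.} Choose $0\le\omega\in C_c^\infty((0,\eps))$ with
\[
\int\omega\,d\lambda=1\qtq{and}\lambda\omega+\lambda^2|\omega'|\le\eps.
\]
For instance, take $\omega(\lambda)=\frac1{L\lambda}\zeta(\frac1L\log\frac\eps\lambda)$, where $0\le\zeta\in C_c^\infty((0,1))$ has integral one and $L$ is large. Define
\[
\mathcal{V}(\rho)=-\iint\omega(\lambda)\Lambda_\lambda(x)\,dx\,d\lambda,\qquad a=-\int\omega(\lambda)q_\lambda\,d\lambda=-\int\omega'(\lambda)\Lambda_\lambda\,d\lambda,
\]
where the last equality comes from Step~2. The weight $a$ has compact support, and it is even if $\rho$ is. Property (a) follows from \eqref{subgrad} and the bound on $q_\lambda$. By \eqref{obstacle},
\[
a''=\int_0^{\rho^*}(\rho-\lambda)\omega'(\lambda)\,d\lambda=\int_0^{\rho^*}\omega(\lambda)\,d\lambda-(\rho^*-\rho)\,\omega(\rho^*).
\]
Thus $-\eps\le a''\le1$, and $a''=1$ where $\rho^*\ge\eps$. This proves (b). Differentiating once more,
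\[
a'''=\omega(\rho^*)\rho'-(\rho^*-\rho)\,\omega'(\rho^*)(\rho^*)'\in L^2.
\]
Lemma~\ref{L:max} and $\rho\le\rho^*$ give $\sqrt\rho\,|a'''|\le\eps(2|f'|+5\mathcal{M}f')$. Since $\mathcal{M}$ is bounded on $L^2$, this proves (c).
\end{proof}

\end{document}
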